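\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{The Endpoint Exponent in Light-Cone Gauge Theories with All Fock States Retained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pair production changes the power $x^\beta$ with which light-cone wavefunctions of two-dimensional gauge theories vanish at small momentum fraction $x$. The corrected exponent is calculated here, for light and for heavy fermions, without truncating Fock space. For light fermions it is fixed by the ratio of the fermion mass $m$ to the chiral condensate. In one-flavour $SU(N)$ QCD this gives $\beta\simeq 2(m/M)^2\sin(\pi\xi)/(\pi\xi)$, where $M$ is the lightest meson mass and $\xi=1/(2N-1)$. Hence $\beta\propto m^{(2N-2)/(2N-1)}$, which exceeds 't~Hooft's value by an unbounded factor. In the Schwinger model $\beta$ is found through order $m^2$. For heavy fermions the first departure from 't~Hooft's value is of sixth order in the coupling, and is given in closed form for any gauge group.
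\end{abstract}
\maketitle

\section{Introduction}

In light-cone quantisation a boundstate is described by wavefunctions for partons of positive momentum $k^+$ \cite{rev}. In two dimensions a free parton has energy $m^2/2k^+$, so the high-energy boundary of the problem lies at small momentum fraction $x$. Wavefunctions behave there as $x^\beta$. The exponent controls the convergence of numerical methods and the choice of variational bases. If pair production is ignored, it is the root $\beta_0\in(0,1)$ of 't~Hooft's equation \cite{hooft,val}
\be
m^2=\mu^2\,(1-\pi\beta_0\cot\pi\beta_0)\ ,\qquad \mu^2=g^2C/\pi\ , \label{val}
\ee
where $g$ is the coupling and $C$ the Casimir of the fermions. For small mass, $\beta_0\simeq\sqrt3\,m/\pi\mu$.

Dalley \cite{dalley} showed that higher Fock states invalidate (\ref{val}). He found at one loop that the four-parton wavefunction diverges when three momenta vanish together, and that this feeds back into the equation for $\beta$. He did not solve the corrected equation, but suggested tentatively that screening might give $\beta\sim\sqrt m$ in QED. To my knowledge the true exponent has not been calculated since. In $SU(N)$ QCD at small $m$, Anand, Fitzpatrick, Katz and Xin \cite{anand} treated it as a variational parameter and found a value close to $\beta_0$. A study of $1/N$ corrections found meson masses consistent with theirs \cite{koch}.

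In this report $\beta$ will be calculated in both limits of $m/g$ with every Fock sector included. The main result, eq.~(\ref{main}), shows that at finite $N$ eq.~(\ref{val}) does not even give the right power of $m$. The closest earlier work is that of Burkardt, Lenz and Thies \cite{blt}. They obtained the condensate at $N=\infty$ by evolving a quark attached to a gauge string in light-cone time, and observed that a term $1/\beta_0$ dominates it. Their construction is used below. They could solve a one-body equation, since there is no pair production at $N=\infty$. Here that solution is replaced by a current-algebra identity and an inequality, both valid in the whole Fock space, and the condensate is used to determine $\beta$.

The derivations are at the usual level of continuum field theory, not of constructive field theory. As in refs.~\cite{hooft,dalley}, the canonical light-cone hamiltonian is taken to describe the theory (at $\theta=0$), and amplitudes are taken to have expansions in powers at small momentum. For light fermions the standard bosonised description of the low-energy theory is also used.

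\section{Two-Dimensional Gauge Theories}

Consider $N_f$ Dirac fermions of mass $m$ in an irreducible representation of dimension $N$, with action
\be
S=\int d^2x\,\Big[\overline\Psi(i\gamma^\alpha D_\alpha-m)\Psi-\frac1{4g^2}F^a_{\alpha\beta}F^{a\,\alpha\beta}\Big]\ .
\ee
The generators satisfy $T^aT^a=C$ and $N_f\,{\rm tr}\,T^aT^b=\kappa\,\delta^{ab}$, and $C_A$ is the adjoint Casimir. QED has $N=C=1$, $\kappa=N_f$ and $C_A=0$. Write $\Psi=2^{-1/4}(\psi,\chi)$ and choose the gauge $A_-=0$. Then $i\partial_-\chi=m\psi/\sqrt2$, and the independent field and its currents are
\be
\psi=\int_0^\infty\frac{dk}{\sqrt{2\pi}}\big(b(k)e^{-ikx^-}+d^\dagger(k)e^{ikx^-}\big)\ ,\qquad
J^a_q=\int dx^-e^{iqx^-}:\!\psi^\dagger T^a\psi\!:\ .
\ee
For $q>0$, $J^a_q$ lowers $P^+$ by $q$. Eliminating $\chi$ and $A_+$ gives, on colour singlets,
\be
2P^-=m^2K+\frac{g^2}{\pi}\int_0^\infty\frac{dq}{q^2}\,J^{a\dagger}_qJ^a_q\ ,\qquad
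K=\int_0^\infty\frac{dk}{k}\,(b^\dagger b+d^\dagger d)\ . \label{ham}
\ee

\subsection{The boundary condition}

Take a boundstate with $P^+=1$. Look at components in which some partons are `wee', with momenta of order $\lambda\to0$, while the rest are `hard', with momenta of order 1. The terms of order $1/\lambda$ in the boundstate equation must cancel among themselves. They are the kinetic energy of the wee partons and the Coulomb term with $q\sim\lambda$. At such $q$ the current of the hard partons reduces to their total colour charge $t^a$, up to $O(\lambda)$. The wee partons therefore form a state $\Omega$ obeying
\be
H\,\Omega=0\ ,\qquad H=m^2K+V\ ,\qquad
V=\frac{g^2}{\pi}\int_0^\infty\frac{dq}{q^2}\,(J^a_q+t^a)^\dagger(J^a_q+t^a)\ . \label{wee}
\ee
This $H$ is the hamiltonian in the presence of a point source at $x^-=0$, that is, a Wilson line along $x^+$. We take $\Omega$ to have the quantum numbers of one quark and to form a singlet with the source. It may contain any number of pairs.

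Under a rescaling of all momenta, $H$ scales as an inverse momentum. The solutions can thus be classified by an exponent $s$, with $n$-parton components
\be
\Omega_n(\lambda k_1,\ldots,\lambda k_n)=\lambda^{\,s-(n-1)/2}\,\Omega_n(k_1,\ldots,k_n)\ . \label{corner}
\ee
The dependence on $n$ comes from the Jacobian $\lambda^{n/2}$ of a unitary rescaling. Finite kinetic energy requires ${\rm Re}\,s>0$, and $\beta$ is the leading such exponent. Terms that turn a hard parton into a wee one are of relative order $\lambda^{1-\beta}$. They are negligible for $\beta<1$, which holds in both limits below. For $n=3$, eq.~(\ref{corner}) is the behaviour $\lambda^{\beta-1}$ found in ref.~\cite{dalley}. Since (\ref{wee}) does not refer to the boundstate, $\beta$ can be extracted from any convenient amplitude with the same boundary condition.

\subsection{Exact relations}

Let $|f\rangle$ be the singlet made of the source and one quark with wavefunction $f(k)$, normalised by $\langle f|f\rangle=\int dk\,|f|^2$. On a singlet $t^a$ acts as $-T^a$, so
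\be
(J^a_q+t^a)|f\rangle=T^a\,|f(k+q)-f(k)\rangle\ . \label{diff}
\ee
For constant $f$ this vanishes. The whole interaction $V$, including its pair-creating part, then annihilates the state, and
\be
H|1\rangle=m^2|k^{-1}\rangle\ . \label{null}
\ee

Following ref.~\cite{blt}, evolve $|1\rangle$ in imaginary light-cone time. By scale covariance the one-parton component of $e^{-\tau H}|1\rangle$ is a function $F(k/\tau)$, with $F(\infty)=1$. For $k\ll\tau$ the derivative $\partial_\tau$ is negligible compared with $1/k$. The evolution equation then reduces to (\ref{wee}), so $F\propto k^\beta$. Define
\begin{align}
R(z)&=y\,\langle e^{-yk}|e^{-\tau H}|1\rangle=y\int_0^\infty dk\,e^{-yk}F(k/\tau)\ ,\\
\Phi(z)&=\langle k^{-1}e^{-yk}|e^{-\tau H}|1\rangle=\int_0^\infty\frac{dk}{k}\,e^{-yk}F(k/\tau)\ .
\end{align}
Both depend only on $z=y\tau$. Both fall as $z^{-\beta}$, and $R(0)=1$. Differentiating $\Phi$ with respect to $y$ gives $z\Phi'=-R$. Hence, for any mass,
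\be
\Phi(z)=\int_z^\infty\frac{dz'}{z'}R(z')\ ,\qquad
\beta=\lim_{z\to\infty}\frac{R(z)}{\Phi(z)}\ . \label{ratio}
\ee

Now differentiate $\Phi$ with respect to $\tau$ instead, and use (\ref{null}):
\be
m^2\langle k^{-1}e^{-yk}|e^{-\tau H}|k^{-1}\rangle=R(z)/\tau\ .
\ee
Letting $y\to0$ and replacing $\tau$ by $2\tau$ gives the norm of a state with arbitrarily many pairs,
\be
\big\|e^{-\tau H}|k^{-1}\rangle\big\|^2=\frac1{2m^2\tau}\ . \label{norm}
\ee
This says that $\chi$ is canonically normalised on the line $x^-=0$, as parity requires. In the same way,
\be
R'(z)=-m^2\langle e^{-yk}|e^{-\tau H}|k^{-1}\rangle\ . \label{Rprime}
\ee
The state $|e^{-yk}\rangle$ has squared norm $1/2y$. The Schwarz inequality and (\ref{norm}) therefore give $|R'|\le m/(2\sqrt z)$, and so
\be
|1-R(z)|\le m\sqrt z\qquad\hbox{for every }g\ . \label{bound}
\ee
However strong the coupling, $R$ stays close to 1 until $z$ is of order $1/m^2$.

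The function $\Phi$ has a covariant meaning. The state $|1\rangle$ is created by $\sqrt{2\pi}\,\psi^\dagger(0)$. The factor $e^{-\tau H}$ supplies a Wilson line from the origin to $x^+=-2i\tau$. The bra is produced by $(2\sqrt\pi/m)\chi$ at $x^-=-iy$, and a Wilson line along $x^-$ equals 1 in this gauge. Since $\overline\Psi\Psi=(\psi^\dagger\chi+\chi^\dagger\psi)/\sqrt2$, and the two terms contribute equally at $\theta=0$, we have for each flavour
\be
-\langle\overline\Psi\,W\,\Psi\rangle=\frac{Nm}{2\pi}\,\Phi(z)\ . \label{split}
\ee
Here the fields are at spacelike distance $r=2\sqrt z$, and $W$ consists of two null segments meeting at a corner. For $g=0$ one has $F=e^{-m^2\tau/k}$ and $\Phi=2K_0(mr)$, which reproduces the free propagator.

Let $\Sigma=-\langle\overline\Psi\Psi\rangle$ be the condensate per flavour, defined as the limit $r\to0$ of (\ref{split}) with its free value subtracted. Then (\ref{ratio}) gives
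\be
\frac{2\pi\Sigma}{Nm}=\int_0^\infty\frac{dz}{z}\,\big[R(z)-R_{\rm free}(z)\big]\ ,
\ee
which extends the sum rule of ref.~\cite{blt} to all Fock sectors. Split the integral at $z$, and apply (\ref{bound}) to both $R$ and $R_{\rm free}$ in the lower part. The result is
\be
\Big|\,\Phi(z)-\frac{2\pi\Sigma}{Nm}-2K_0(2m\sqrt z)\,\Big|\le4m\sqrt z\ . \label{bound2}
\ee
No expansion in $m$ or $g$ has been made so far.

\subsection{Light fermions}

We now take $m\ll g$, in either QED with $N_f$ flavours or $SU(N)$ QCD with one fundamental flavour. The following facts are known from bosonisation \cite{coleman,bos,ks}. The states factorise into a heavy sector, on which the currents $J^a$ act and whose masses are of order $g$, and a light sector commuting with the $J^a$. At $m=0$ the light sector is conformal. To leading order the mass term acts on this sector alone, as an operator of dimension
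\be
\Delta=1/N\quad({\rm QCD})\ ,\qquad \Delta=1-1/N_f\quad({\rm QED})\ .
\ee
It selects a unique vacuum, and the lightest meson mass and the condensate scale as
\be
M\propto g\,(m/g)^{1/(2-\Delta)}\ ,\qquad \Sigma\propto g\,(m/g)^{\Delta/(2-\Delta)}\ . \label{scal}
\ee
One-flavour QED has no light sector, and there $M\simeq\mu$ and $\Sigma\simeq e^\gamma\mu/2\pi$, with $\gamma$ Euler's constant. In every case the mass gap is of order $M$, and $M/m$ and $\Sigma/m$ grow as powers of $g/m$.

The power expansion of $R$ applies once $\sqrt z$ is large compared with the longest correlation length, $1/M$. To keep only its first term we need to know that at most one exponent approaches ${\rm Re}\,s=0$ as $m\to0$. This is where the low-energy description is used. At leading order it replaces $H$ by $V+H_{\rm light}$, where the two terms act on different factors and each is scale covariant. Rescaling the momenta of the light sector by $M^2/g^2$ then removes $m$ from the problem. The exponents therefore tend to pure numbers, and it remains to count those with ${\rm Re}\,s=0$.

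For such $s$ one can form the expectation value of the hamiltonian per unit logarithm of the total momentum. It is a sum of two non-negative terms, so a solution must be annihilated by $V$ and $H_{\rm light}$ separately. The first condition means $(J^a_q+t^a)\Omega=0$ for all $q>0$. It singles out the primary state of the current algebra at $x^-=0$. In the light sector, a screened source shifts the phase of $\psi^\dagger\chi$ on one side of itself by a fixed angle, $2\pi/N$ or $2\pi/N_f$. The light-cone hamiltonian of the boson fields consists of the potential alone \cite{sg}, so a step-function shift of the fields removes the source. The second condition thus selects the vacuum, which is unique. For the given quantum numbers there is exactly one solution, namely $|1\rangle$. It follows that
\be
R(z)=Z\,z^{-\beta}+O\big((M^2z)^{-\delta}\big)\ ,\qquad M^2z\gg1\ , \label{pole}
\ee
with $\delta>0$ independent of $m$. At $N=\infty$ the separation of exponents is visible in (\ref{val}), whose other positive roots all exceed 1. It will be confirmed below for one-flavour QED.

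Because $M\gg m$, there is a window $M^{-2}\ll z\ll m^{-2}$ in which (\ref{pole}) applies and the errors in (\ref{bound}) and (\ref{bound2}) are small. Choose $z_*=1/mM$. Eqs.~(\ref{bound}) and (\ref{pole}) give $Zz_*^{-\beta}=1+o(1)$. Integrating (\ref{pole}) then gives
\be
\Phi(z_*)=\frac{1+o(1)}{\beta}\ ,
\ee
while (\ref{bound2}) gives
\be
\Phi(z_*)=\frac{2\pi\Sigma}{Nm}+\ln\frac Mm+O(1)\ .
\ee
The logarithm is negligible compared with $\Sigma/m$. We conclude that
\be
\boxed{\ \beta=\frac{Nm}{2\pi\Sigma}\,\big[1+o(1)\big]\ \propto\ \Big(\frac mg\Big)^{2(1-\Delta)/(2-\Delta)}\qquad(m\to0)\ .\ } \label{main}
\ee
The power is $(2N-2)/(2N-1)$ in QCD and $2/(N_f+1)$ in QED. Whenever there is a light sector, $\Sigma$ vanishes with $m$ and $\beta/\beta_0\to\infty$. If instead $N\to\infty$ is taken first, then $\Sigma=N\mu/\sqrt{12}$ \cite{zhit} and (\ref{main}) returns $\sqrt3\,m/\pi\mu$.

\subsection{Examples}

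For one-flavour QCD and two-flavour QED, the light sector is the sine-Gordon model with $\Delta=1/NN_f$ \cite{coleman,bos,anand}. Put $\xi=1/(2NN_f-1)$. The vacuum energy density is known exactly in terms of the mass $M$ of the first breather \cite{ddv}:
\be
{\cal E}=-\frac{M^2}{8\sin\pi\xi}\ ,\qquad M^2\propto m^{1+\xi}\ .
\ee
Hence $N_f\,m\Sigma=-m\,\partial{\cal E}/\partial m=(1+\xi)M^2/(8\sin\pi\xi)$. Since $1+\xi=2NN_f\,\xi$, eq.~(\ref{main}) becomes
\be
\lim_{m\to0}\frac{\beta M^2}{m^2}=\frac{2\sin\pi\xi}{\pi\xi}\ . \label{sine}
\ee
In two-flavour QED, $\xi=1/3$ and $M\simeq2.008\,m^{2/3}g^{1/3}$ \cite{smilga}. Thus
\be
\beta\simeq0.410\,(m/g)^{2/3}\ ,\qquad\hbox{whereas}\qquad \beta_0\simeq0.977\,m/g\ .
\ee

The constant in (\ref{sine}) can be checked against published numbers. If a state $\phi$ is annihilated by all $J^a_q$ with $q>0$, and $B$ is the meson with $P^+=1$, then $M^2\langle\phi|B\rangle=m^2\langle\phi|K|B\rangle$. For $\phi$ finite at the endpoints, the right side is dominated by $\int dx\,x^{\beta-1}=1/\beta$. So $\beta M^2/m^2$ tends to an eigenvalue of an $m$-independent operator, the overlap of wavefunctions at $x_i=0$. In a variational basis with a factor $x_i^{\beta'}$ for each parton, the same operator appears multiplied by $(m^2+\pi^2\mu^2\beta'^2/3)/2\beta'$. The minimum of this factor is $m^2/\beta_0$, at $\beta'=\beta_0$. Such a basis should therefore satisfy (\ref{sine}) with $\beta_0$ in place of $\beta$.

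Table 1 of ref.~\cite{anand} gives the lowest eigenvalue $M^2=0.00312507$ for $N=3$ and $m=2^{-10}$, in units where $\mu^2=8/9$. These values give
\be
\frac{\beta_0M^2}{m^2}=1.8713\ ,\qquad\hbox{compared with}\qquad\frac{2\sin(\pi/5)}{\pi/5}=1.8710\ .
\ee
This tests the constant in (\ref{sine}), though not the power in (\ref{main}). It also explains how a basis that lacks the corner behaviour (\ref{corner}) can reproduce sine-Gordon mass ratios accurately. At leading order the exponent affects only the overall mass scale.

In one-flavour QED the calculation can be taken an order further. Put $a=e^{-\gamma}m/\mu$ and $\Sigma_0=e^\gamma\mu/2\pi$. To find $R$ through order $m$, note that the matrix element in (\ref{Rprime}) is $\Phi$ with the roles of $\psi$ and $\chi$ exchanged. Equivalently, the corner of $W$ lies on the opposite side. So $-R'/2\pi m$ is a point-split condensate, and we need it only at $m=0$.

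In the Euclidean massless model \cite{sw,adam}, $A_\alpha=\epsilon_{\alpha\beta}\partial_\beta\rho$, where $\rho$ is Gaussian with
\be
\langle\rho(x)\rho(0)\rangle-\langle\rho^2\rangle=-\tfrac12\big[K_0(\mu r)+\ln(e^\gamma\mu r/2)\big]\ . \label{rho}
\ee
The chirality-changing propagator is a constant times $e^{-\rho(x)-\rho(0)}$. Continued to a null segment, $A$ is a total derivative. Hence $W=\exp\pm[\rho(x)+\rho(0)-2\rho(x_c)]$, with the sign set by the side on which the corner $x_c$ lies. In $\Phi$ each massless fermion can slide along its segment, by its equation of motion, so the product is $e^{-2\rho(x_c)}$. In (\ref{Rprime}) the product is therefore $e^{-2\rho(x)-2\rho(0)+2\rho(x_c)}$. Since (\ref{rho}) vanishes at null separation, only the contraction between the two ends contributes. It multiplies $\Sigma_0$ by $e^{-2K_0(\mu r)}/(e^{2\gamma}\mu^2z)$. Thus
\be
R=1-2a\int_0^{\mu r}\frac{du}{u}\,e^{-2K_0(u)}+O(a^2)\ . \label{R1}
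\ee
At large $z$ this is $1-a\ln z$ plus a constant and exponentially small terms. It confirms (\ref{pole}) at this order, and gives $\beta\simeq a$ independently of (\ref{main}).

We also need $\Phi$ through order $a^0$. At this order $z\Phi'=-1$, so it is enough to work at small $r$. First-order mass perturbation theory for (\ref{split}) integrates the connected correlator \cite{adam}
\be
\langle\overline\Psi\Psi(w)\,\overline\Psi\Psi(0)\rangle_c=\Sigma_0^2\,\big[\cosh 2K_0(\mu|w|)-1\big]
\ee
over $w$. Point splitting replaces its singularity $1/(2\pi^2w^2)$ by the product of free propagators $w\cdot(w-x)/[2\pi^2w^2(w-x)^2]$. The angular average of this product is $1/(2\pi^2w^2)$ for $|w|>r$ and zero for $|w|<r$. The splitting therefore acts as a sharp cutoff, and
\be
\Phi=\frac1a-2\ln\mu r+\lim_{\epsilon\to0}\Big\{e^{2\gamma}\int_\epsilon^\infty du\,u\,[\cosh2K_0(u)-1]+2\ln\epsilon\Big\}+O(a)\ . \label{Phi1}
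\ee
Substitute (\ref{R1}) and (\ref{Phi1}) in (\ref{ratio}). The logarithms of $r$ cancel, leaving
\begin{align}
\beta&=a-c\,a^2+o(a^2)\ , \label{second}\\
c&=\int_0^\infty du\,\Big\{e^{2\gamma}u\,[\cosh2K_0(u)-1]-\frac2u\big[1-e^{-2K_0(u)}\big]\Big\}\ .
\end{align}
The integral converges at both ends, and a hand estimate from tabulated values of $K_0$ gives $c\approx0.10$. With one flavour, then, screening does not produce $\beta\sim\sqrt m$. It raises the slope at $m=0$ by the factor $\pi e^{-\gamma}/\sqrt3=1.018$.

\subsection{Heavy fermions}

Return to a general group and representation, and let $\alpha=\mu^2/m^2$ be small. Eliminating the many-parton components from (\ref{wee}) leaves a scale-covariant operator on the one-parton component. It maps $k^s$ to $h(s)k^{s-1}$, and $\beta$ solves $h(\beta)=0$. For imaginary $s$, $h(s)$ is the expectation value in $f=k^s$ per unit logarithm of momentum. Other values follow by analytic continuation.

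At first order, (\ref{diff}) gives the contribution
\be
\mu^2\int_0^1dx\,\frac{(1-x^s)(1-x^{-s})}{(1-x)^2}=\mu^2(\pi s\cot\pi s-1)\ ,
\ee
which yields (\ref{val}). At second order, $J_q^{a\dagger}$ acts on (\ref{diff}) to create a quark of momentum $p$ and an antiquark of momentum $l=q-p$. The amplitude is $(g^2/\pi)A(k,p,l)\,T^a\otimes T^a$, where
\be
A(k,p,l)=\frac{f(k+p+l)-f(k)}{(p+l)^2}\ .
\ee
The direct contraction has colour and flavour factor $C\kappa$. Exchange of the two quarks has factor $-{\rm tr}(T^aT^bT^aT^b)/N=-C(C-C_A/2)$. The second-order energy is therefore
\be
-\frac{g^4C}{\pi^2m^2}\int dk\,dp\,dl\ \frac{\kappa|A(k,p,l)|^2-(C-C_A/2)A(k,p,l)A^*(p,k,l)}{1/k+1/p+1/l}\ .
\ee
Write $k,p,l$ as fractions $x,y,w$ of their sum. Then
\be
\frac{h(s)}{m^2}=1+\alpha(\pi s\cot\pi s-1)-\frac{\alpha^2}{C}\big[\kappa D(s)-(C-C_A/2)X(s)\big]+O(\alpha^3)\ , \label{h}
\ee
where, integrating over the triangle $x+y+w=1$,
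\be
D(s)=\int\frac{dx\,dy\ (1-x^s)(1-x^{-s})}{(1-x)^4\,(\frac1x+\frac1y+\frac1w)}\ ,\qquad
X(s)=\int\frac{dx\,dy\ (1-x^s)(1-y^{-s})}{(1-x)^2(1-y)^2\,(\frac1x+\frac1y+\frac1w)}\ .
\ee
Both integrals converge for $|{\rm Re}\,s|<2$.

The root lies at a distance of order $\alpha$ from the pole of the cotangent at $s=1$. We must therefore check that the omitted terms have no pole there. Such a pole arises if the kernel taking one hard quark to one wee quark does not vanish as $\lambda\to0$. Between normalised wave packets, this means an amplitude of order $\lambda^{1/2}$.

The omitted diagrams have no one-parton intermediate states. Total momentum changes only through the coupling to the source, which is a one-body operator. Consider the vertex that removes the last hard parton. If no wee partons were present before it, it would connect two one-parton states, and the diagram would be the first-order one. So wee partons must already be present.

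The vertex that created them is at most $O(1)$, because it acted on a singlet of hard partons and source, whose total charge vanishes. Each later energy denominator is $O(\lambda)$. Each later vertex is at most $O(1/\lambda)$, and reaches that size only if its momentum transfer is wee. The vertex removing the last hard parton has hard transfer, so one factor of $\lambda$ is uncompensated. Finally, passing the quark number to the wee partons requires a hard-transfer vertex with a wee leg, which costs $\lambda^{1/2}$. The amplitude is thus $O(\lambda^{3/2})$ up to logarithms, and no higher order has a pole at $s=1$.

It remains to evaluate $D(1)$ and $X(1)$. Put $y=(1-x)v$ and $u=v(1-v)$, and define
\be
L=-\int_0^1\frac{\ln v\ dv}{1-v+v^2}=\frac2{\sqrt3}\sum_{n=1}^\infty\frac{\sin(n\pi/3)}{n^2}=1.17195\ldots\ .
\ee
Integrating over $x$, and using the symmetry $v\leftrightarrow1-v$,
\begin{align}
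D(1)&=-\int_0^1\!dv\int_0^1\!\frac{u\,dx}{u+x(1-u)}=\int_0^1\!dv\,\frac{u\ln u}{1-u}=2-2L\ ,\\
X(1)&=-\int_0^1\!dv\int_0^1\!\frac{(1-v)\,x\,dx}{(1-v+xv)\,[u+x(1-u)]}
=\int_0^1\!dv\,\Big[\frac{\ln(1-v)}{v}-\frac{v\ln u}{1-u}\Big]=L-\frac{\pi^2}6\ .
\end{align}
For $s=1-\epsilon$ we have $\pi s\cot\pi s-1=-1/\epsilon+\pi^2\epsilon/3+O(\epsilon^2)$. Eq.~(\ref{val}) gives $\beta_0=1-\alpha+\pi^2\alpha^3/3+O(\alpha^4)$, and (\ref{h}) gives
\be
\boxed{\ \beta=\beta_0+\frac{\alpha^3}{C}\Big[2\kappa\,(L-1)-\Big(C-\frac{C_A}2\Big)\Big(\frac{\pi^2}6-L\Big)\Big]+O(\alpha^4)\ .\ } \label{heavy}
\ee
For fundamental quarks of $SU(N)$ the correction is $(0.3439\,NN_f+0.4730)\,\alpha^3/(N^2-1)$. For one-flavour QED it is $-0.1291\,\alpha^3$. In that theory, comparison with (\ref{second}) shows that higher Fock states raise the exponent at small mass and lower it at large mass.

To summarise, the exponent is given at any mass by (\ref{ratio}), for light fermions by (\ref{main}), (\ref{sine}) and (\ref{second}), and for heavy fermions by (\ref{heavy}). No closed form has been found at intermediate mass. In QCD the light-quark coefficient is exact in terms of the physical mass $M$. Expressing it in terms of $g$ would require the constant in (\ref{scal}), which has not been calculated here.

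\section{Four-Dimensional Gauge Theories}

Boundary conditions that link different Fock sectors also occur in four-dimensional QCD \cite{abd} and on the transverse lattice \cite{bratt}. The formulae above do not extend directly to these theories, for two reasons. The hard partons sit at different transverse positions, so they act on the wee partons through more than their total charge. Also, the constraint for $\chi$ contains the transverse covariant derivative. The analogue of (\ref{null}) is then not proportional to $m^2$, and the bound (\ref{bound}) is lost.

The two-dimensional results do suggest a caution for variational work in such theories. A basis with a separate endpoint power for each parton can give accurate mass ratios, and a stable optimum for that power, while the optimum has the wrong dependence on the quark mass. A stronger test is to add states in which several momenta vanish together, as in (\ref{corner}), and see whether the mass scale moves.

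\end{document}
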